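\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\bfSig}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfDelta}{\mathbf{\Delta}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\IR}{\mathbb{R}}

\title{The $Q$-Wadge Hierarchy in Quasi-Polish Spaces via Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selivanov described, by set operations, the Wadge hierarchy of Borel sets and $k$-partitions in every quasi-Polish space. The key step, that the levels of his infinitary fine hierarchy are preserved by continuous open surjections, rests on Baire category quantifiers. We give a short self-contained proof of this description in which category plays no role. A finite extension construction yields a section of the surjection that pulls back countably many prescribed Borel sets, of additive classes at least 2, without raising their classes. This deals with all the nested structure of a level at once, and the remaining open sets are handled by taking images. We also observe that preservation fails for arbitrary second countable spaces, and prove it by a short separate argument for all maps with Baire fibers.

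{\bf Key words}: Wadge hierarchy, fine hierarchy, quasi-Polish space, open map, section, $Q$-partition.
\end{abstract}

\section{Introduction}\label{in}

Kihara and Montalb\'an \cite{km} named the Wadge degrees of Borel functions from the Baire space $\calN$ to a better quasiorder $Q$ by terms. Each term $u$ defines a class $\Sigma_u$ of functions on $\calN$, and with it a level of the $Q$-Wadge hierarchy.

There are two ways to carry these levels over to a quasi-Polish space $X$. The first \cite{pe15,s16} uses a continuous open surjection $\xi:\calN\to X$ and measures the complexity of $A:X\to Q$ by that of $A\circ\xi$. This gives classes $\calW(X,u)$. The second reads $u$ as an instruction for assembling $A$ from Borel subsets of $X$. This gives the levels $\calL(X,u)$ of Selivanov's infinitary fine hierarchy \cite{sel}. The main theorem of \cite{sel} says that $\calW(X,u)=\calL(X,u)$ for sets and $k$-partitions (Theorem 7 there; we refer to the 2019 version). It has two halves, both valid for any $Q$. The levels $\calL(X,u)$ are preserved by continuous open surjections (Theorem 3 there), and $\calL(\calN,u)=\Sigma_u$ (Theorem 6 there). We prove all three statements.

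In \cite{sel}, a member of $\calL(X,u)$ is presented by an iterated family of Borel sets. Preservation is obtained by applying a category quantifier to every set in the family and following the components through the iteration. This depends on the theorem of Saint Raymond and de Brecht \cite{sr07,br} that the quantifier respects the additive Borel classes. The second half appeals to the universal conciliatory functions of \cite{km}. Kihara and Sasaki \cite{ks} later replaced iterated families by flowcharts, related these to the classes $\Sigma_u$, and proved the transfer along admissible representations, again building on \cite{sr07,br}.

Instead of pushing the Borel sets forward along the surjection $f$, we pull them back along a section $h$ of $f$. Since $A=(A\circ f)\circ h$ and preimages commute with all set operations, it no longer matters how the sets are nested. We only need $h$ not to raise their Borel classes. For classes from $\bfSig^0_2$ on, this holds as soon as countably many open sets have $\bfDelta^0_2$-preimages, which we arrange by deciding these open sets one after another. Open sets themselves occur only in the outermost part of a term, where ordinary images suffice. The resulting proof uses neither Baire category, nor the preservation of Borel classes (which comes out as a special case), nor iterated families, nor universal functions. Besides basic properties of Borel sets, it needs only the existence of $\xi$.

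The idea of transferring Borel classes by a well chosen section is due to Saint Raymond \cite{sr76}, who used it for maps between compact metric spaces; see also \cite{bs86} and, for perfect maps, \cite{hs03}. Our construction combines the choice of the first suitable neighbourhood, as in the selection theorem of Kuratowski and Ryll-Nardzewski \cite{krn}, with Friedberg's method of forcing the jump \cite{fr57}. What we add is the section lemma for open maps, of which we know no earlier statement, and its use for the whole hierarchy. For the second half we use Kuratowski's classical change of topology (cf. \cite{cmm,ks}), and we claim no novelty for that idea.

The scope of the preservation theorem needs a comment. It is stated in \cite{sel} for all second countable $T_0$-spaces, while its proof uses that the fibers are quasi-Polish. This is automatic when the domain is quasi-Polish, but we show that without any hypothesis the statement is false. To cover every case in which the original proof applies, we also prove preservation for all maps with Baire fibers. Here suitable sections need not exist and we do use category, through a direct induction with ordinary images. This argument is not needed for the characterisation of the Wadge hierarchy.

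Section \ref{prel} fixes notation. In Section \ref{fine} we define the fine hierarchy and record how it behaves under preimages. Section \ref{main} contains the proofs of the theorems, and Section \ref{con} mentions a possible further use of the method.

\section{Preliminaries}\label{prel}

This section collects the definitions and the standard facts that we need.

\subsection{Borel hierarchy}\label{borel}

A {\em cb$_0$-space} is a second countable $T_0$-space. We write $\omega^*$ for the set of finite strings of natural numbers, $\varepsilon$ for the empty string, $\sqsubset$ for the proper prefix relation, and $[\sigma]$ for the set of points of $\calN=\omega^\omega$ that extend $\sigma$. The letters $\alpha,\beta,\gamma,\delta$ denote countable ordinals.

We abbreviate $\bfSig^0_{1+\beta}(X)$ to $\calL_\beta(X)$. Thus $\calL_0(X)$ is the topology of $X$, and for $\beta>0$ the class $\calL_\beta(X)$ consists of the countable unions of differences of sets from $\bigcup_{\gamma<\beta}\calL_\gamma(X)$, see \cite{br}. A set is $\bfPi^0_{1+\beta}$ if its complement is in $\calL_\beta(X)$, and $\bfDelta^0_{1+\beta}$ if both it and its complement are.

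The class $\calL_\beta(X)$ is closed under countable unions and finite intersections, and contains all finite Boolean combinations of sets from lower levels. For a subspace $D\subseteq X$ we have $\calL_\beta(D)=\{D\cap S\mid S\in\calL_\beta(X)\}$. A function $g:Y\to X$ is {\em $\delta$-measurable} if preimages of open sets lie in $\calL_\delta(Y)$. By induction on $\gamma$, preimages of $\calL_\gamma(X)$-sets then lie in $\calL_{\delta+\gamma}(Y)$.

Each $\calL_\beta(\calN)$ has the {\em $\sigma$-reduction property} \cite[22.16]{ke95}: for any sets $S_0,S_1,\ldots$ in this class there are pairwise disjoint sets $S_i'\subseteq S_i$ in the class with $\bigcup_iS_i'=\bigcup_iS_i$.

\subsection{Quasi-Polish spaces}\label{qpolish}

A space is {\em quasi-Polish} if it embeds as a $\bfPi^0_2$-set into $P(\omega)$ with the Scott topology. So open and closed subspaces of quasi-Polish spaces are quasi-Polish.

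\begin{Proposition}\cite{br}\label{adm}
For every non-empty quasi-Polish space $X$ there is a continuous open surjection $\xi:\calN\to X$.
\end{Proposition}

A {\em section} of a surjection $f:X\to Y$ is any function $h:Y\to X$ with $f(h(y))=y$ for all $y$. We will often use the identity $f(O\cap f^{-1}(V))=f(O)\cap V$. It shows, for instance, that if $f$ is open then so is its restriction $f^{-1}(V)\to V$, for every $V\subseteq Y$.

\subsection{Terms and the $Q$-Wadge hierarchy}\label{wadge}

Fix a quasiorder $Q$. Functions $X\to Q$ are called {\em $Q$-partitions} of $X$, or {\em $k$-partitions} if $Q$ is the antichain $\bar{k}=\{0,\ldots,k-1\}$. Sets are identified with 2-partitions. {\em Terms} are generated by three rules:
\begin{enumerate}
\item every $q\in Q$ is a term;
\item if $v$ is a term and $\alpha<\omega_1$ then $s_\alpha(v)$ is a term;
\item if $r$ is a term of one of the first two kinds and $v_0,v_1,\ldots$ are terms then $r\to(v_i)$ is a term.
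\end{enumerate}
In \cite{sel}, $q\to(v_i)$ is written $F_q(v_0,v_1,\ldots)$ and $s_\alpha(v)\to(v_i)$ is written $F_\alpha(v,v_0,v_1,\ldots)$. A term $u$ may also be drawn as a well founded labeled tree $T(u)$. In the first two cases this is a single node labeled by $u$. In the third it is a root labeled by $r$, with the trees $T(v_i)$ attached.

In the next definition, each non-empty open piece $D\subseteq\calN$ comes with a homeomorphism $e_D:\calN\to D$, and each non-empty closed piece with a continuous retraction $e_D:\calN\to D$. In both cases $e_D$ has a continuous right inverse. The formula $A|_D\in\Sigma_v$ means that $D=\emptyset$ or $A\circ e_D\in\Sigma_v$. (Empty pieces must be admitted, or the classes would miss constant partitions.)

\begin{Definition}\cite{km}\label{sigma}
The classes $\Sigma_u\subseteq Q^\calN$ are defined by induction on $u$.
\begin{enumerate}
\item $\Sigma_q$ contains only the constant function with value $q$.
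\item $\Sigma_{s_\alpha(v)}$ is the set of all $B\circ g$ with $B\in\Sigma_v$ and $\omega^\alpha$-measurable $g:\calN\to\calN$.
\item $A\in\Sigma_{r\to(v_i)}$ iff there are pairwise disjoint open sets $U_i$ such that $A|_{U_i}\in\Sigma_{v_i}$ for all $i$ and $A|_R\in\Sigma_r$, where $R=\calN\setminus\bigcup_iU_i$.
\end{enumerate}
\end{Definition}

For $A,B\in Q^\calN$, write $A\leq_WB$ if some continuous $g:\calN\to\calN$ satisfies $A(x)\leq_QB(g(x))$ for all $x$. For $X$ and $\xi$ as in Proposition \ref{adm}, the levels of the {\em $Q$-Wadge hierarchy} in $X$ are
$$\calW(X,u)=\{A\in Q^X\mid A\circ\xi\leq_WB\text{ for some }B\in\Sigma_u\}.$$
For a countable better quasiorder $Q$, it is shown in \cite{km} that $\Sigma_u$ has a $\leq_W$-greatest element $\mu(u)$, and that these elements represent exactly the $\sigma$-join-irreducible Borel Wadge degrees. So the condition above can be written $A\circ\xi\leq_W\mu(u)$, as it is in \cite{sel}. This explains the terminology and is not used in our proofs.

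\section{Infinitary fine hierarchies}\label{fine}

In this section we define the levels $\calL(X,u)$ and show that membership in a level depends on only countably many Borel sets.

\subsection{The levels}\label{levels}

We use a recursion that treats one node at a time, in the manner of \cite{km,ks}.

\begin{Definition}\label{ifh}
For all spaces $X$ and all $\beta<\omega_1$, the classes $\calL^\beta(X,u)\subseteq Q^X$ are defined by induction on $u$.
\begin{enumerate}
\item $\calL^\beta(X,q)$ contains only the constant function with value $q$.
\item $\calL^\beta(X,s_\alpha(v))=\calL^{\beta+\omega^\alpha}(X,v)$.
\item $A\in\calL^\beta(X,r\to(v_i))$ iff there are $U_i\in\calL_\beta(X)$ such that $A|_{U_i}\in\calL^\beta(U_i,v_i)$ for all $i$ and $A|_R\in\calL^\beta(R,r)$, where $R=X\setminus\bigcup_iU_i$.
\end{enumerate}
The classes $\calL(X,u)=\calL^0(X,u)$ form the {\em infinitary fine hierarchy} in $X$.
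\end{Definition}

We call the sets $U_i$ and $R$ in (3) {\em pieces} for $A$. They may be empty, and the $U_i$ may overlap. For example, if $Q=\bar{2}$ and $\beta=\omega^{\alpha_1}+\cdots+\omega^{\alpha_n}$, then the level named by $s_{\alpha_1}\cdots s_{\alpha_n}(0\to(1,1,\ldots))$ is $\bfSig^0_{1+\beta}(X)$.

These are the classes of \cite[Sections 3.3, 3.4]{sel}. There, clause (3) is replaced by the following condition on the tree $T(u)$ with its labeling $t$, and an iterated family is the record of all the sets chosen during the recursion.
\begin{quote}
$(*)$ There are sets $U_\tau\in\calL_\beta(X)$, $\tau\in T(u)$, decreasing along branches and with $U_\varepsilon=X$, such that $A|_{\tilde U_\tau}\in\calL^\beta(\tilde U_\tau,t(\tau))$ for all $\tau$, where $\tilde U_\tau=U_\tau\setminus\bigcup_{\tau'\sqsupset\tau}U_{\tau'}$.
\end{quote}
For a one-node tree, $(*)$ just says that $A\in\calL^\beta(X,u)$. For $u=r\to(v_i)$, the component $\tilde U_\varepsilon$ is $R$, and the part of $(*)$ concerning the $i$-th subtree is $(*)$ for $A|_{U_i}$ and $v_i$, because $\calL_\beta(U_i)=\{S\in\calL_\beta(X)\mid S\subseteq U_i\}$. So the two definitions agree, by induction on $u$.

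\subsection{Supports and preimages}\label{supports}

The next lemma expresses the fact that preimages commute with the operations in Definition \ref{ifh}.

\begin{Lemma}\label{support}
Every $A\in\calL^\beta(X,u)$ has a {\em support}, that is, a countable set $W$ of pairs $(S,\gamma)$ with $S\in\calL_{\beta+\gamma}(X)$ which has the following property. For any space $Y$, ordinal $\delta<\omega_1$ and function $h:Y\to X$, if $h^{-1}(S)\in\calL_{\delta+\gamma}(Y)$ for all $(S,\gamma)\in W$, then $A\circ h\in\calL^\delta(Y,u)$.
\end{Lemma}

{\em Proof.} We use induction on $u$. For $u=q$ take $W=\emptyset$. For $u=s_\alpha(v)$ take a support of $A\in\calL^{\beta+\omega^\alpha}(X,v)$ and replace each $\gamma$ by $\omega^\alpha+\gamma$.

For $u=r\to(v_i)$, let $U_i,R$ be pieces for $A$. Put into $W$ the pairs $(U_i,0)$ and the pairs from supports of all $A|_{U_i}$ and of $A|_R$, after writing each set as the trace of a set of the same class in $X$ and replacing it by that set. For $h$ as in the statement, the induction hypothesis applies to its restrictions $h^{-1}(U_i)\to U_i$ and $h^{-1}(R)\to R$. Hence $h^{-1}(U_i)$ and $h^{-1}(R)$ are pieces for $A\circ h$.
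\qed

Since a $\delta$-measurable function pulls $\calL_{\beta+\gamma}$ back into $\calL_{\delta+\beta+\gamma}$, we obtain the following.

\begin{Corollary}\label{preim}
If $g:Y\to X$ is $\delta$-measurable and $A\in\calL^\beta(X,u)$, then $A\circ g\in\calL^{\delta+\beta}(Y,u)$. In particular, the classes $\calL^\beta(\cdot,u)$ are closed under composition with continuous maps and under restriction to subspaces.
\end{Corollary}

\section{Fine hierarchies and open surjections}\label{main}

We first construct the sections and deduce the preservation property. Then we treat the Baire space and combine the two results. The last subsection concerns domains that are not quasi-Polish.

\subsection{Sections of open maps}\label{sections}

The following lemma is the main step of the proof.

\begin{Lemma}\label{section}
Let $f:X\to Y$ be a continuous open surjection from a quasi-Polish space onto a cb$_0$-space. Given countably many sets $S_j\in\calL_{\gamma_j}(X)$ with $\gamma_j\geq1$, there is a section $h$ of $f$ such that $h^{-1}(S_j)\in\calL_{\gamma_j}(Y)$ for all $j$.
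\end{Lemma}

{\em Proof.} The case $X=\emptyset$ is trivial. Otherwise we may assume that $X=\calN$: with $\xi$ from Proposition \ref{adm}, if $h$ works for $f\circ\xi$ and the sets $\xi^{-1}(S_j)$, then $\xi\circ h$ works for $f$ and the sets $S_j$.

Each $S_j$ is built, according to the definition of $\calL_{\gamma_j}$, from countably many open sets. Let $G_0,G_1,\ldots$ list all these open sets, together with the sets $f^{-1}(V)$ for $V$ in a countable basis of $Y$. It suffices to find a section $h$ with $h^{-1}(G_n)\in\bfDelta^0_2(Y)$ for all $n$. Indeed, countable unions of differences of the $G_n$ then have preimages in $\calL_1(Y)$, and the higher levels follow because $h^{-1}$ commutes with unions and differences.

Say that a string $\tau$ {\em decides $n$ at $y$} if $y\in f([\tau])$ and
$$\text{either }\ [\tau]\subseteq G_n\quad\text{or}\quad y\notin f([\tau]\cap G_n).$$
If $y\in f([\sigma])$, then some proper extension of $\sigma$ decides $n$ at $y$: choose $x\in[\sigma]\cap f^{-1}(y)$, inside $G_n$ if possible, and take a long enough prefix of $x$. Fix an enumeration of $\omega^*$ in type $\omega$. Let $\sigma_0(y)=\varepsilon$, let $\sigma_{n+1}(y)$ be the first proper extension of $\sigma_n(y)$ that decides $n$ at $y$, and put $h(y)=\bigcup_n\sigma_n(y)$. Then
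\begin{equation}\label{truth}
h(y)\in G_n\quad\text{iff}\quad[\sigma_{n+1}(y)]\subseteq G_n.
\end{equation}
Only the forward implication needs an argument. If $h(y)\in G_n$, then $[\sigma_m(y)]\subseteq[\sigma_{n+1}(y)]\cap G_n$ for large $m$. As $y\in f([\sigma_m(y)])$, the second alternative fails for $\sigma_{n+1}(y)$, so the first one holds.

When $G_n=f^{-1}(V)$, the first alternative implies $y\in V$ and the second implies $y\notin V$. By (\ref{truth}), the points $f(h(y))$ and $y$ therefore lie in the same basic open sets. Since $Y$ is $T_0$, $h$ is a section.

Finally, since $f$ is open, the set of those $y$ at which a given string decides $n$ is a difference of open sets. Whether $\sigma_{n+1}(y)=\tau$ depends only on which of the finitely many proper prefixes of $\tau$, if any, equals $\sigma_n(y)$, and on which of the finitely many strings enumerated no later than $\tau$ decide $n$ at $y$. By induction on $n$, each set $\{y\mid\sigma_n(y)=\tau\}$ is thus a finite Boolean combination of open sets. By (\ref{truth}), both $h^{-1}(G_n)$ and its complement are countable unions of such sets, so $h^{-1}(G_n)\in\bfDelta^0_2(Y)$.
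\qed

\subsection{Preservation of levels}\label{preserv}

Lemma \ref{section} does not extend to $\gamma_j=0$, since a surjection $\calN\to\IR$ has no continuous section. For open pieces we take images instead.

\begin{Theorem}\label{pres}
Let $f:X\to Y$ be a continuous open surjection from a quasi-Polish space onto a cb$_0$-space, let $A:Y\to Q$, and let $u$ be a term. Then $A\in\calL(Y,u)$ iff $A\circ f\in\calL(X,u)$.
\end{Theorem}

{\em Proof.} The forward implication holds by Corollary \ref{preim}. We prove the converse by induction on $u$, for all $f$ and $A$ simultaneously. For $u=q$ it follows from surjectivity.

Let $u=s_\alpha(v)$, so that $A\circ f\in\calL^\beta(X,v)$ with $\beta=\omega^\alpha\geq1$. Take a support $W$ of $A\circ f$ in this class. Lemma \ref{section} gives a section $h$ with $h^{-1}(S)\in\calL_{\beta+\gamma}(Y)$ for all $(S,\gamma)\in W$. Hence $A=(A\circ f)\circ h\in\calL^\beta(Y,v)=\calL(Y,u)$.

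Let $u=r\to(v_i)$, and let $U_i,R$ be pieces for $A\circ f$. The sets $V_i=f(U_i)$ are open, and $C=Y\setminus\bigcup_iV_i$ satisfies $f^{-1}(C)\subseteq R$. So the restriction of $A\circ f$ to $f^{-1}(C)$ lies in $\calL(f^{-1}(C),r)$. The restrictions $U_i\to V_i$ and $f^{-1}(C)\to C$ of $f$ are continuous open surjections with quasi-Polish domains. By induction, $A|_{V_i}\in\calL(V_i,v_i)$ and $A|_C\in\calL(C,r)$. Thus $A\in\calL(Y,u)$.
\qed

\subsection{The fine hierarchy in the Baire space}\label{baire}

To compare Definitions \ref{sigma} and \ref{ifh} we need two simple lemmas. The first is a weak form of Kuratowski's transfer theorem (cf. \cite[Section 12]{cmm}).

\begin{Lemma}\label{change}
Given $\beta\geq1$ and countably many sets $S_j\in\calL_{\beta+\gamma_j}(\calN)$, there is a $\beta$-measurable injection $g:\calN\to\calN$ such that $g(S_j)\in\calL_{\gamma_j}(g(\calN))$ for all $j$.
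\end{Lemma}

{\em Proof.} For each $S\in\calL_{\beta+\gamma}(\calN)$ there are countably many $\bfDelta^0_{1+\beta}$-sets such that $S$ is an $\calL_\gamma$-set in any topology containing them. For $\gamma=0$ this holds because $S$ is a countable union of $\bfDelta^0_{1+\beta}$-sets. For $\gamma>0$ it follows by induction, because $S$ is a countable union of differences of sets from the levels $\calL_{\beta+\gamma'}(\calN)$, $\gamma'<\gamma$.

Let $P_0,P_1,\ldots$ list the sets so obtained for all $S_j$, together with all $[\sigma]$. Put $g(x)(n)=1$ if $x\in P_n$, and $g(x)(n)=0$ otherwise. Then $g$ is injective and $\beta$-measurable, and the topology induced on the set $\calN$ by $g$ contains every $P_n$. So $S_j$ is an $\calL_{\gamma_j}$-set in this topology, as required.
\qed

\begin{Lemma}\label{extend}
For any $D\subseteq\calN$, every $A\in\calL^\beta(D,u)$ extends to a member of $\calL^\beta(\calN,u)$.
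\end{Lemma}

{\em Proof.} We use induction on $u$, for all $\beta$ and $D$. Only the case $u=r\to(v_i)$ is not immediate. Let $U_i=D\cap S_i$ and $R$ be pieces for $A$, where $S_i\in\calL_\beta(\calN)$, and reduce the $S_i$ to pairwise disjoint sets $S_i'\in\calL_\beta(\calN)$. By induction, $A|_{U_i}$ and $A|_R$ have extensions $B_i\in\calL^\beta(\calN,v_i)$ and $B\in\calL^\beta(\calN,r)$. The function equal to $B_i$ on each $S_i'$ and to $B$ elsewhere extends $A$. It lies in $\calL^\beta(\calN,u)$ by closure under restriction.
\qed

\begin{Theorem}\label{inbaire}
$\calL(\calN,u)=\Sigma_u$ for every term $u$.
\end{Theorem}

{\em Proof.} We use induction on $u$, the case $u=q$ being trivial.

Let $u=s_\alpha(v)$ and $\beta=\omega^\alpha$. The induction hypothesis and Corollary \ref{preim} give $\Sigma_u\subseteq\calL^\beta(\calN,v)=\calL(\calN,u)$. Conversely, let $A\in\calL^\beta(\calN,v)$, and let $g$ be obtained by applying Lemma \ref{change} to a support of $A$. Lemma \ref{support}, with $\delta=0$ and $h=g^{-1}$, shows that $A\circ g^{-1}\in\calL(g(\calN),v)$. By Lemma \ref{extend}, this function extends to some $B\in\calL(\calN,v)=\Sigma_v$. Hence $A=B\circ g\in\Sigma_u$.

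Let $u=r\to(v_i)$, let $w$ be $r$ or some $v_i$, and let $D$ be a non-empty open or closed set. As $e_D$ is continuous and has a continuous right inverse, Corollary \ref{preim} shows that $A|_D\in\calL(D,w)$ iff $A\circ e_D\in\calL(\calN,w)=\Sigma_w$. So the third clauses of Definitions \ref{sigma} and \ref{ifh} differ only in the requirement that the $U_i$ be disjoint. This requirement can be met by $\sigma$-reduction, which shrinks the $U_i$ and leaves $R$ unchanged.
\qed

\subsection{The Wadge hierarchy in quasi-Polish spaces}\label{charact}

We now put the two halves together.

\begin{Theorem}\label{char}
Let $\xi:\calN\to X$ be a continuous open surjection onto a quasi-Polish space. For every quasiorder $Q$ and every term $u$,
$$\calL(X,u)=\{A\in Q^X\mid A\circ\xi\in\Sigma_u\}.$$
If $Q$ is an antichain, in particular if $Q=\bar{k}$, then $\calL(X,u)=\calW(X,u)$.
\end{Theorem}

{\em Proof.} The first equality follows from Theorems \ref{pres} and \ref{inbaire}. If $Q$ is an antichain, then $B'\leq_WB$ means that $B'=B\circ g$ for a continuous $g$. By Corollary \ref{preim}, the class $\Sigma_u=\calL(\calN,u)$ is then closed downwards under $\leq_W$, which gives the second equality.
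\qed

\subsection{Preservation in other cb$_0$-spaces}\label{other}

Here we examine Theorem \ref{pres} when $X$ is not quasi-Polish. Some hypothesis on $f$ is necessary. Take a non-Borel set $P\subseteq\IR$, put
$$X=\{(y,z)\in\IR^2\mid y\in P\leftrightarrow z\in\mathbb{Q}\},$$
and let $f:X\to\IR$ be the first projection. Each fiber is dense in its vertical line, so $f$ is a continuous open surjection. Yet $f^{-1}(P)=X\cap(\IR\times\mathbb{Q})$ belongs to $\bfSig^0_2(X)$, which is a level of the fine hierarchy.

A space is {\em Baire} if none of its non-empty open subsets is meager. Quasi-Polish spaces are Baire \cite{br}, so the next theorem includes the case of quasi-Polish fibers used in \cite{sel}. Sections cannot be expected here. If we enumerate the Borel functions on $\IR$ as $\{b_y\}_{y\in\IR}$ and delete the points $(y,b_y(y))$ from $\IR^2$, then the projection is still open and has Polish fibers, but it has no Borel section.

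Fix a continuous open surjection $f:X\to Y$ between cb$_0$-spaces. Call a subset of $X$ {\em negligible} if its trace on each fiber is meager in that fiber. Call $E\subseteq X$ {\em $\beta$-simple} if $E=\bigcup_n(O_n\cap f^{-1}(V_n))$ with $O_n$ open and $V_n\in\calL_\beta(Y)$. The $\beta$-simple sets are closed under countable unions and finite intersections, have open traces on the fibers, and satisfy $f(E)=\bigcup_n(f(O_n)\cap V_n)\in\calL_\beta(Y)$. The next lemma is the known fiberwise Baire property (see \cite[Proposition 2.3.16]{chen}); we include its proof.

\begin{Lemma}\label{simple}
Every $S\in\calL_\beta(X)$ differs from a $\beta$-simple set by a negligible set.
\end{Lemma}

{\em Proof.} Open sets are $0$-simple. For $\beta>0$, by induction and the closure properties, it is enough to consider $S=X\setminus E$ where $E$ is $\gamma$-simple and $\gamma<\beta$. Let $E'$ be the union of the sets $O\cap f^{-1}(Y\setminus f(O\cap E))$, for $O$ in a countable basis of $X$. Then $E'$ is $\beta$-simple, and in each fiber it is the interior of the complement of $E$. So in each fiber $S$ and $E'$ differ by the boundary of an open set.
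\qed

\begin{Theorem}\label{presb}
Let $f:X\to Y$ be a continuous open surjection between cb$_0$-spaces all of whose fibers are Baire, let $A:Y\to Q$, and let $u$ be a term. Then $A\in\calL(Y,u)$ iff $A\circ f\in\calL(X,u)$.
\end{Theorem}

{\em Proof.} The forward implication holds by Corollary \ref{preim}. The converse is the case $\beta=0$, $E=X$, $Z=Y$, $M=\emptyset$ of the following assertion, which we prove by induction on $u$.
\begin{quote}
Let $E$ be $\beta$-simple, $Z\subseteq f(E)$, $M$ negligible, and $D=(E\cap f^{-1}(Z))\setminus M$. If $(A\circ f)|_D\in\calL^\beta(D,u)$ then $A|_Z\in\calL^\beta(Z,u)$.
\end{quote}
For $u=q$, note that $f(D)=Z$ because the fibers are Baire. For $u=s_\alpha(v)$, note that $E$ is also $(\beta+\omega^\alpha)$-simple and apply the induction hypothesis.

Let $u=r\to(v_i)$, and let $U_i,R$ be pieces for $(A\circ f)|_D$. By closure under restriction we may enlarge $M$, cutting down $D$ and the pieces accordingly. So by Lemma \ref{simple} we may assume that $U_i=D\cap E_i$ for $\beta$-simple sets $E_i\subseteq E$. Put $V_i=Z\cap f(E_i)\in\calL_\beta(Z)$ and $C=Z\setminus\bigcup_iV_i$. Then
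$$(E_i\cap f^{-1}(V_i))\setminus M=U_i\quad\text{and}\quad(E\cap f^{-1}(C))\setminus M\subseteq R.$$
The induction hypothesis, applied to $E_i,V_i,M$ and to $E,C,M$, gives $A|_{V_i}\in\calL^\beta(V_i,v_i)$ and $A|_C\in\calL^\beta(C,r)$. Hence $A|_Z\in\calL^\beta(Z,u)$.
\qed

As in \cite{sel}, it follows that theorems of Hausdorff-Kuratowski type pass to open images. Let $\bfDelta^0_{1+\beta}(Q^X)$ be the set of $A\in Q^X$ such that every $A^{-1}(q)$ is $\bfDelta^0_{1+\beta}$.

\begin{Corollary}\label{hk}
Let $f:X\to Y$ be as in Theorem \ref{pres} or Theorem \ref{presb}, and let $\mathbb{U}$ be a set of terms. If $\bfDelta^0_{1+\beta}(Q^X)=\bigcup_{u\in\mathbb{U}}\calL(X,u)$, then the same equality holds for $Y$.
\end{Corollary}

{\em Proof.} A partition $A\in Q^Y$ belongs to either side for $Y$ iff $A\circ f$ belongs to that side for $X$. For the left side, apply preservation of the level $\bfSig^0_{1+\beta}$ to the sets $A^{-1}(q)$ and their complements.
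\qed

\section{Future work}\label{con}

Selivanov \cite{sel} asks for an extension of his results beyond Borel partitions. Lemma \ref{section} may be useful here, because it does not depend on how the given sets are combined. Fix ordinals $\gamma_n\geq1$ and a completely arbitrary function $\Phi:P(\omega)\to Q$. Let $\Gamma(X)$ consist of the partitions $x\mapsto\Phi(\{n\mid x\in S_n\})$ with $S_n\in\calL_{\gamma_n}(X)$. For $f$ as in Theorem \ref{pres}, taking preimages under $f$ and under a section from Lemma \ref{section} shows, in ZFC, that $A\in\Gamma(Y)$ iff $A\circ f\in\Gamma(X)$. It would be interesting to know how much of the non-Borel $Q$-Wadge hierarchy is reached, under suitable determinacy assumptions, by allowing such classes as labels in the terms.

\begin{thebibliography}{99}

\bibitem{bs86} Bhattacharya S., Srivastava S.M. Selection theorems and invariance of Borel pointclasses. {\em Proc. Amer. Math. Soc.}, 97 (1986), 707--711.

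\bibitem{br} de Brecht M. Quasi-Polish spaces. {\em Annals of Pure and Applied Logic}, 164 (2013), 356--381.

\bibitem{cmm} Carroy R., Medini A., M\"uller S. Constructing Wadge classes. arXiv 1907.07612.

\bibitem{chen} Chen R. Structural, point-free, non-Hausdorff topological realization of Borel groupoid actions. arXiv 2209.06319.

\bibitem{fr57} Friedberg R. A criterion for completeness of degrees of unsolvability. {\em Journal of Symbolic Logic}, 22 (1957), 159--160.

\bibitem{hs03} Holick\'y P., Spurn\'y J. Perfect images of absolute Souslin and absolute Borel Tychonoff spaces. {\em Topology and its Applications}, 131 (2003), 281--294.

\bibitem{ke95} Kechris A.S. {\em Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem{km} Kihara T., Montalb\'an A. On the structure of the Wadge degrees of bqo-valued Borel functions. {\em Trans. Amer. Math. Soc.}, 371 (2019), 7885--7923.

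\bibitem{ks} Kihara T., Sasaki K. A syntactic approach to Borel functions: some extensions of Louveau's theorem. arXiv 2103.02950.

\bibitem{krn} Kuratowski K., Ryll-Nardzewski C. A general theorem on selectors. {\em Bull. Acad. Polon. Sci.}, 13 (1965), 397--403.

\bibitem{pe15} Pequignot Y. A Wadge hierarchy for second countable spaces. {\em Archive for Mathematical Logic}, 54 (2015), 659--683.

\bibitem{sr76} Saint Raymond J. Fonctions bor\'eliennes sur un quotient. {\em Bull. Sci. Math.}, 100 (1976), 141--147.

\bibitem{sr07} Saint Raymond J. Preservation of the Borel class under countable-compact-covering mappings. {\em Topology and its Applications}, 154 (2007), 1714--1725.

\bibitem{s16} Selivanov V.L. Towards a descriptive theory of cb$_0$-spaces. arXiv 1406.3942.

\bibitem{sel} Selivanov V.L. A $Q$-Wadge hierarchy in quasi-Polish spaces. arXiv 1911.02758, November 2019.

\end{thebibliography}
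\end{document}
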